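\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\defn}{\triangleq}
\newcommand{\labs}[1]{\|{#1}\|_{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}

\begin{document}

\title{Sharp Limits on Undetected Symbol Manipulation by an
  Amplify-and-Forward Relay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A source node can check an amplify-and-forward relay by comparing
  the symbols that it sent with those that come back. Graves and Wong
  showed that, over finite alphabets, alteration of a fixed fraction
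  of the symbols is asymptotically detectable exactly when the channel
  is non-manipulable. We determine how much alteration can escape
  detection at every block length $N$, over arbitrary standard Borel
  alphabets, against a relay that sees the whole block. The answer is
  a single-letter formula. It is exact up to an absolute additive
  constant in the total distortion and a polylogarithmic factor in the
  error probabilities, and neither allowance can be removed. For
  finite alphabets and fixed error probabilities, the threshold is of
  order $1$, $\sqrt N$, or $N$, and we find the leading constant in
  each case. We also find the optimal tolerance constant in the
  theorem of Graves and Wong.
\end{abstract}
\begin{IEEEkeywords}
Byzantine relay, keyless detection, finite block length, minimax
hypothesis testing, square-root law.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

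A node that hands its data to a relay would like evidence that the
relay passes the data on unchanged. Authentication with a secret key
gives such evidence, but the key must first be distributed. The
channel itself can sometimes do the work of the key. When noise or a
second transmission leaves the relay unsure of what a source has sent,
an altered symbol may fit badly with the source's own record. He and
Yener \cite{HY} used this uncertainty, together with lattice and
algebraic manipulation detection codes, on Gaussian channels.

Graves and Wong \cite{GW} considered uncoded transmission over finite
alphabets. They measured an attack by $\labs{\Phi^N-I}$, where
$\Phi^N$ is the empirical channel from the input of the relay to its
output. Their main theorem says that this quantity can be tested
against a fixed level, asymptotically and up to a channel-dependent
factor $c$, if and only if the channel is \emph{non-manipulable}.
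Conditions of the same kind were later obtained for coded transmission
\cite{GW13}, for two relays without a clean reference \cite{CWLGY},
for Gaussian relay channels with binary inputs \cite{Cao16,Cao17}, and
for distributed function computation \cite{ASNP}. See \cite{CDS} for a
survey of Byzantine models. The detectability theorems in
\cite{GW,CWLGY,Cao16,Cao17} fix the attack level and then let $N$
grow. They do not determine how many of $N$ symbols can be altered
unnoticed at given error probabilities.

Quantitative results are available for neighboring problems. Error
exponents in the style of Hoeffding \cite{Hoeffding} are known for
several adversarial testing models \cite{BT,BHLP,MSP}. Blanc and
Valiant \cite{BV} showed that an adversary who sees the sample is no
stronger than one who does not, provided that the tester may draw
polynomially more samples. For two simple hypotheses there are
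finite-sample expansions whose constants depend on moments of the
log-likelihood ratio \cite{LK}. In our problem the alternative is
defined by a \emph{lower} bound on a distortion that the tester never
observes, and we want bounds with no channel-dependent constants.

Our main result, Theorem~\ref{thm:main}, gives such bounds. It
expresses the largest distortion that can escape detection by one
single-letter formula, for all block lengths and error levels. It
needs no finiteness, continuity, domination, or moment assumption on
the channel. For a fixed finite channel and exponentially small errors,
the first-order form of the formula is within reach of the method of
types. The content of the theorem is that the formula stays accurate,
with absolute constants, on every scale and for every channel. For
finite alphabets, Theorem~\ref{thm:finite} refines the dichotomy of
\cite{GW} to a trichotomy with exact constants. Its middle case is a
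square-root law reminiscent of covert communication \cite{BGT}.
Theorem~\ref{thm:tol} strengthens the detectability statement of
\cite{GW} in its original form, with exponential error bounds and the
optimal range of $c$, apart from the endpoint.

Three ideas in the proofs are borrowed. Additive tests built from a
saddle point of exponential moments appear in \cite{GJN,BHLP}. The
removal of regularity assumptions from a duality theorem by
capacitability follows Kellerer's treatment of marginal problems
\cite{Kellerer}. Some such argument is needed, because the usual
minimax theorem for tests can fail for undominated families
\cite{LRR}. The use of a theorem of the alternative to find a score
that penalizes every false report is familiar from mechanism design
\cite{CM,Rahman}.

Section~\ref{sec:motivate} discusses a simple example, and
Section~\ref{sec:model} sets up the model. The results are stated in
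Section~\ref{sec:main}, illustrated in Section~\ref{sec:examples}, and
proved in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion}
concludes.

\section{Motivating Example}\label{sec:motivate}

Take the addition channel of \cite{GW}. Two nodes send independent
fair bits $X$ and $X'$. The relay receives $U=X+X'$ and returns a
symbol $V$, which the first node sees without noise as $Y=V$. If the
relay is honest, then $(X,Y)$ is uniform on
$\{(0,0),(0,1),(1,1),(1,2)\}$.

The substitutions $0\to1$ and $2\to1$ always produce one of these four
pairs. Any other substitution produces an impossible pair with
probability at least $\frac12$, so the relay can risk only a few of
those. Each safe substitution adds one to the number of $1$'s
returned. Under honest forwarding this number has mean $N/2$ and
standard deviation $\sqrt N/2$. Counting $1$'s therefore exposes any
attack on many more than $\sqrt N$ symbols.

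The relay has two ways to hide. It can push the count to the upper end
of the range that the node must accept. It can also be lucky and
receive unusually few $1$'s. The first is limited by the allowed false
alarm probability, and the second by the allowed miss probability. The
general formula below has one divergence constraint for each.

\section{System Model}\label{sec:model}

\subsection{Notation}

Alphabets are standard Borel spaces, and functions and kernels are
Borel measurable. We write $\mu(f)$ or $E_\mu f$ for $\int f\,d\mu$.
Relative entropy is $\KL(\cdot\|\cdot)$, total variation distance is
$\TV(\cdot,\cdot)$, and logarithms are natural. The $Z$-marginal of a
joint law $Q$ is $Q^Z$. For a matrix, $\labs{\cdot}$ is the sum of the
absolute values of the entries. A standard normal variable exceeds
$z_\alpha$ with probability $\alpha$.

\subsection{Channel model}

The checking node sends $X_n$ and the relay receives $U_n\in\cU$, for
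$n=1,\ldots,N$. The pairs $(X_n,U_n)$ are i.i.d.\ with a known law,
which includes the effect of the other source. The relay then draws
$V^N\in\cU^N$ from an arbitrary kernel $K(\cdot|U^N)$, called an
\emph{attack}. Honest forwarding is $V^N=U^N$. The node receives
$Y^N$, the output of a known memoryless channel $B$ with input $V^N$.
Its observations are $Z_n\defn(X_n,Y_n)\in\cZ$.

Given $(U^N,V^N)$, the $Z_n$ are independent with laws $R_{U_n,V_n}$,
where
\[
R_{u,v}\defn P_{X|U=u}\times B(\cdot|v).
\]
Theorem~\ref{thm:main} uses only this conditional independence. It
therefore also covers two nodes that pool their observations, and a
relay with i.i.d.\ side information, which can be included in $U$.

For a kernel $\Phi$ from $\cU$ to $\cU$, let
\[
P_\Phi(du,dv,dz)\defn P_U(du)\,\Phi(dv|u)\,R_{u,v}(dz).
\]
The identity kernel $I$ gives the honest observation law $P_0\defn
P_I^Z$. We write $\Pr_K$ and $\Pr_0$ for probabilities under the
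attack $K$ and under honest forwarding.

\subsection{Maliciousness of relay}

Fix a distortion measure $d:\cU\times\cU\to[0,1]$ with $d(u,u)=0$. The
\emph{damage} done by the relay is
\[
d^N\defn\sum_{n=1}^N d(U_n,V_n).
\]
Under Hamming distortion this is the number of altered symbols.

Whenever the alphabets are finite, we assume that $|\cU|\ge2$ and that
$P_X$ and $P_U$ have full support. With $A$ the column-stochastic
matrix of $P_{U|X}$, the equation $P_\Phi^Z=P_0$ reads $B\Phi A=BA$.
The channel is \emph{manipulable} if this equation has a stochastic
solution $\Phi\ne I$. This is equivalent to the definition in
\cite{GW}, whose matrix $\Upsilon$ is a positive multiple of $I-\Phi$.
We let $\Phi^N$ be the empirical conditional law of $V$ given $U$,
taken to agree with $I$ at symbols that do not occur in $U^N$.

\subsection{Maliciousness detection}

A \emph{detector} is a map $T:\cZ^N\to[0,1]$ giving the probability of
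raising an alarm.

\begin{define}\textbf{(Detection threshold)}
  For $\alpha,\beta>0$, let $k_N(\alpha,\beta)$ be the infimum of all
  $k\ge0$ for which some detector satisfies
\[
{\Pr}_0(\text{alarm})\le\alpha
\quad\text{and}\quad
\sup_K\,{\Pr}_K(\text{no alarm},\ d^N>k)\le\beta .
\]
\end{define}

\section{Maliciousness Detectability}\label{sec:main}

\subsection{Main result}

\begin{define}\textbf{(Concealable distortion)}
For $r_0,r_1\ge0$, let
\begin{equation}\label{e:Delta}
\Delta(r_0,r_1)\defn\sup\big\{E_Qd:\ \KL(Q^Z\|P_0)\le r_0,\
\KL(Q\|P_\Phi)\le r_1\big\},
\end{equation}
where the supremum is over kernels $\Phi$ and laws $Q$ of $(U,V,Z)$.
\end{define}

The function $\Delta$ is nondecreasing and takes values in $[0,1]$. It
is concave, because $P_\Phi$ is affine in $\Phi$ and relative entropy
is jointly convex.

\begin{theorem}\label{thm:main}\textbf{(Threshold at every block length)}
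  There is an absolute constant $C$ with the following property. For
  any channel, any distortion measure, any $N\ge1$, and any
  $L_0,L_1>0$, put
\[
k^*\defn N\Delta(L_0/N,L_1/N),\qquad \Lambda\defn(2+L_0+L_1)^C .
\]
Then
\begin{equation}\label{e:main}
k_N\big(e^{-L_0},e^{-L_1}\big)\ \le\ k^*\ \le\
k_N\big(e^{-L_0}/\Lambda,\,e^{-L_1}/\Lambda\big)+C .
\end{equation}
More precisely:
\begin{enumerate}
\item For every $\epsilon>0$ there is $f:\cZ\to(-\infty,\infty]$ such
  that $D^N=\sum_nf(Z_n)$ satisfies
\[
{\Pr}_0(D^N>k^*+\epsilon)\le e^{-L_0},\qquad
\sup_K\,{\Pr}_K(d^N>D^N)\le e^{-L_1}.
\]
\item There is an attack $K$ against which every detector satisfies
\[
e^{L_0}\,{\Pr}_0(\text{alarm})+
e^{L_1}\,{\Pr}_K(\text{no alarm},\ d^N>k^*-C)>2/\Lambda .
\]
This attack applies one kernel independently to each symbol in an
initial segment of the block and forwards the rest.
\end{enumerate}
\end{theorem}

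Thus additive statistics and memoryless attacks are both nearly
optimal. Section~\ref{sec:counter} shows that the additive constant
cannot be dropped and that $\Lambda$ must grow polynomially.

\begin{cor}\label{cor:main}
The following hold for every channel and distortion measure.
\begin{enumerate}
\item With $\theta\defn C\log(2+L_0+L_1)/\min\{L_0,L_1\}$,
\[
(1-\theta)k^*-C\le k_N(e^{-L_0},e^{-L_1})\le k^* .
\]
In particular, $k_N(e^{-Nr_0},e^{-Nr_1})=N\Delta(r_0,r_1)+O(\log N)$
for fixed $r_0,r_1>0$.
\item For fixed $\alpha,\beta>0$ with $\alpha+\beta<1$,
\[
\lim_{N\to\infty}\frac{k_N(\alpha,\beta)}{N}=\Delta_*\defn
\lim_{\epsilon\downarrow0}\
\sup\big\{E_{P_\Phi}d:\ \TV(P_\Phi^Z,P_0)\le\epsilon\big\}.
\]
\end{enumerate}
\end{cor}

By part 1), the threshold is $(1+o(1))k^*$ whenever $L_0=L_1\to\infty$
and $k^*\to\infty$, however slowly, and even if the channel changes
with $N$. By part 2), all damage of order $N$ is detectable if and
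only if $\Delta_*=0$. This is the form that non-manipulability takes
for general alphabets.

\subsection{Exact constants for finite alphabets}

Let the alphabets be finite, and let $\cZ_0$ be the support of $P_0$.
A \emph{substitution} is a pair $(u,v)$ with $u\ne v$. Put
\[
H_{u,v}\defn R_{u,v}-R_{u,u},\qquad \rho_{u,v}\defn R_{u,v}(\cZ_0).
\]
Call a substitution \emph{silent} if $\rho_{u,v}=1$, that is, if it
never produces an impossible observation.

\begin{theorem}\label{thm:finite}\textbf{(Trichotomy)}
  Let the alphabets be finite and $d(u,v)>0$ for $u\ne v$. Fix
  $\alpha,\beta>0$ with $\alpha+\beta<1$. Exactly one of the following
  holds.
\begin{enumerate}
\item The channel is manipulable. Then
\[
k_N(\alpha,\beta)/N\to\max\{E_{P_\Phi}d:\ B\Phi A=BA\}>0 .
\]
\item The channel is non-manipulable and some substitution is silent.
  Then
\[
k_N(\alpha,\beta)/\sqrt N\to\sigma\,(z_\alpha+z_\beta),
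\]
where $\sigma\in(0,\infty)$ is given by the quadratic program
\begin{equation}\label{e:qp}
\sigma^2\defn\min_{f:\cZ\to\mathbb R}\big\{P_0(f^2):\
H_{u,v}(f)\ge d(u,v)\text{ for all }u\ne v\big\}.
\end{equation}
\item No substitution is silent. Then, for all large $N$,
\[
k_N(\alpha,\beta)=k_\infty\defn\max\Big\{\sum_jd(u_j,v_j):\
(1-\alpha)\prod_j\rho_{u_j,v_j}>\beta\Big\},
\]
where the maximum is over finite, possibly empty, lists of
substitutions.
\end{enumerate}
\end{theorem}

The theorem of Graves and Wong also asks the detector to tolerate
small attacks. For a non-manipulable channel, \cite[Theorem~1]{GW}
provides statistics $D^N$ and a constant $c>0$ such that, for
$\delta>0$ and every sequence of attacks,
\begin{align}
\limsup_N\Pr\big(D^N>\delta\ \big|\ \labs{\Phi^N-I}>\delta\big)&=1
&&\text{if }\limsup_N\Pr(\labs{\Phi^N-I}>\delta)>0,\label{e:P1}\\
\lim_N\Pr\big(D^N>c\delta\ \big|\ \labs{\Phi^N-I}\le\delta\big)&=0
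&&\text{if }\liminf_N\Pr(\labs{\Phi^N-I}\le\delta)>0.\label{e:P2}
\end{align}
The infimum of the admissible $c$ is the value of a linear program.
With $w(u)\defn2/P_U(u)$, let
\begin{equation}\label{e:lp}
c^*\defn\min_{c,f}\big\{c:\ w(u)\le H_{u,v}(f)\le c\,w(u)
\text{ for all }u\ne v\big\}.
\end{equation}

\begin{theorem}\label{thm:tol}\textbf{(Optimal tolerance)}
  Let the alphabets be finite and the channel non-manipulable. For
  every $c>c^*$ there are additive statistics $D^N$ and constants
  $c_1,c_2>0$ such that, for all $N$, all $\delta>0$, and all attacks
  $K$,
\[
{\Pr}_K\big(D^N\le\delta<\labs{\Phi^N-I}\big)+
{\Pr}_K\big(D^N>c\delta,\ \labs{\Phi^N-I}\le\delta\big)
\le c_1e^{-c_2N\min\{\delta^2,1\}} .
\]
In particular (\ref{e:P1}) and (\ref{e:P2}) hold. For $0<c<c^*$, no
sequence of statistics satisfies both (\ref{e:P1}) and (\ref{e:P2})
for all $\delta>0$.
\end{theorem}

\section{Examples}\label{sec:examples}

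\subsection{Motivating example}

Use Hamming distortion in Section~\ref{sec:motivate}. The silent
substitutions are $0\to1$ and $2\to1$. They impose
$f(0,1)-f(0,0)\ge1$ and $f(1,1)-f(1,2)\ge1$ in (\ref{e:qp}), and the
other constraints are met by making $f$ large at the two impossible
pairs. Hence $\sigma=\frac12$ and
\begin{equation}\label{e:adder}
k_N(\alpha,\beta)\sim\tfrac12(z_\alpha+z_\beta)\sqrt N .
\end{equation}
Here $w(0)=w(2)=8$ and $w(1)=4$, and $c^*=3$. For the upper bound, let
$f$ be $8$ when $y=1$, $24$ at the impossible pairs, and $0$
elsewhere. For the lower bound, the identity
$H_{0,2}+H_{2,0}=2(H_{0,1}+H_{2,1}+H_{1,0}+H_{1,2})$ forces
$16c\ge48$.

\subsection{Gaussian example}

Let $X,X'$ be independent and uniform on $\{-1,1\}$. Let $U=X+X'+W$
and $Y=V+W'$, with independent standard normal noises $W,W'$.
Asymptotic detectability for channels of this kind is studied in
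\cite{Cao16}. The next result gives the rate, and shows that the
trichotomy is special to finite alphabets.

\begin{prop}\label{prop:gauss}
  Let $d(u,v)=\min\{|u-v|^s,1\}$ with $0<s\le2$. For fixed
  $\alpha,\beta>0$ with $\alpha+\beta<1$, this channel has
  $k_N(\alpha,\beta)=\Theta(N^{1-s/4})$.
\end{prop}

\subsection{Counter-examples}\label{sec:counter}

\subsubsection{The factor $\Lambda$ must grow polynomially}
In the addition channel, let $Q_U$ give mass $\frac12-a$ to $1$ and
split the rest equally. Let $\Phi$ change each $0$ or $2$ to $1$ with
probability $2a/(\frac12+a)$, and let $Q=Q_U\Phi R$. Then $E_Qd=2a$,
and both divergences in (\ref{e:Delta}) equal $2a^2+O(a^4)$. For fixed
$L_0=L_1=L\ge1$ this gives $k^*\ge(1-o(1))\sqrt{2LN}$. The number
$\eta=e^{-L}/\sqrt{4\pi L}$ has $z_\eta<\sqrt{2L}$, by the standard
Gaussian tail bound. So $k^*-k_N(\eta,\eta)\to\infty$ by
(\ref{e:adder}), and (\ref{e:main}) fails with $\sqrt{4\pi L}$ in
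place of $\Lambda$.

\subsubsection{The additive constant is needed}
Let $N=1$, let $X$ and $Y$ be constant, and let $U$ be binary with
$P_U(1)=e^{-4L}$. Let $d(1,0)=1$ and $d=0$ otherwise. Take $Q_U(1)=
\frac14$ and $V=0$. For large $L$ this shows $\Delta(L,L)\ge\frac14$.
Yet $k_1(e^{-L}/\Lambda,e^{-L}/\Lambda)=0$, because damage occurs with
probability at most $e^{-4L}$.

\subsubsection{The limit in $\Delta_*$ is needed}
Let $X=U$ have full support on $\{0,1,2,\ldots\}$. Let $B(\cdot|v)$ be
binomial with parameters $(2,p_v)$, where the $p_v$ are distinct and
$p_v\to p_0$. If $P_\Phi^Z=P_0$, then given $U=u$ the variable $p_V$
has mean $p_u$ and variance $0$, so $\Phi=I$. However, replacing every
$0$ by a large $v$ changes $P_0$ arbitrarily little. Under Hamming
distortion, $\Delta_*\ge P_U(0)>0$. The literal non-manipulability
condition therefore does not suffice for infinite alphabets.

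\section{Proofs of Detectability Results}\label{sec:proofs}

We first prove a duality lemma, which supplies the detector. Two
probability estimates then supply the converse. The theorems follow in
the order stated.

\subsection{Duality for general alphabets}

We use four standard facts.
\begin{enumerate}
\item[(F1)] (Choquet \cite[Ch.~III]{DM}.) Let $J$ be a monotone
  function on all subsets of a compact metric space. Suppose that it
  is continuous along increasing sequences of sets and along
  decreasing sequences of compact sets. Then, for analytic $S$, $J(S)$
  is the supremum of $J$ over the compact subsets of $S$.
\item[(F2)] (Jankov--von Neumann \cite[Sec.~18]{Kechris}.) A Borel map
  between standard Borel spaces has an analytic image and a
  universally measurable right inverse on that image.
\item[(F3)] (\cite[Lemma~A1.1]{DS}.) For finite nonnegative random
  variables $\xi_j$ there are
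  $\tilde\xi_j\in\mathrm{conv}\{\xi_j,\xi_{j+1},\ldots\}$ that
  converge almost surely in $[0,\infty]$.
\item[(F4)] (Fan \cite{Fan}.) Let a real function on a product of two
  convex sets be concave and upper semicontinuous in the first
  variable and convex in the second. If the first set is compact, then
  $\max\inf=\inf\max$.
\end{enumerate}

\begin{lemma}\label{lem:dual}
For $p,q>0$, let
\[
G\defn\sup_{\Phi,Q}\big\{E_Qd-p\,\KL(Q^Z\|P_0)-q\,\KL(Q\|P_\Phi)\big\}.
\]
For every $\epsilon>0$ there are $h:\cZ\to(-\infty,\infty]$ and
$g:\cU\to[0,\infty]$ such that $P_U(g)=1$,
\[
P_0(e^{h/p})\le e^{(G+\epsilon)/p},\qquad\text{and}\qquad
e^{d(u,v)/q}R_{u,v}(e^{-h/q})\le g(u)\quad\text{for all }u,v .
\]
\end{lemma}
\begin{IEEEproof}
  Put $a=q/(p+q)$ and $s=q/p=a/(1-a)$. By the Borel isomorphism
  theorem we may take $\cU$ and $\cZ$ to be compact metric spaces.

  \emph{Step 1: A variational formula.} For a finite measure $M$ on
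  $\cZ$, let $m$ be the $P_0$-density of its absolutely continuous
  part, and put $F(M)=P_0(m^a)$. The weighted arithmetic--geometric
  mean inequality gives
\begin{equation}\label{e:var}
F(M)\le aM(\psi)+(1-a)P_0(\psi^{-s})
\quad\text{for all }\psi:\cZ\to[0,\infty].
\end{equation}
The infimum of the right side over continuous $\psi:\cZ\to(0,\infty)$
equals $F(M)$. To see this, clip the pointwise minimizer $m^{a-1}$ to
$[1/j,j]$, and use the value $1/j$ on a $P_0$-null set carrying the
singular part of $M$. The integrand $am\psi+(1-a)\psi^{-s}$ is then at
most $am+1-a$ and tends to $m^a$, $P_0$-a.e., as $j\to\infty$. The
singular contribution tends to $0$. Finally, approximate each clipped
function in $L^1(M+P_0)$ by continuous functions with values in
$[1/j,j]$. In particular, $F$ is weakly upper semicontinuous.

Let $M_\Phi=\iint e^{d(u,v)/q}R_{u,v}\,\Phi(dv|u)P_U(du)$. We claim
that
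\begin{equation}\label{e:FG}
F(M_\Phi)\le e^{G/(p+q)} .
\end{equation}
Assume $F=F(M_\Phi)>0$, and let $m$ be the density associated with
$M_\Phi$. Define $Q$ by $dQ/dP_\Phi=e^{d/q}m^{a-1}/F$ on the set where
$m(z)>0$ and $z$ is outside the null set above, and by $dQ/dP_\Phi=0$
elsewhere. Then $Q^Z=m^aP_0/F$, so $Q$ is a probability measure and
$\log m$ is $Q$-integrable. Since $pa=q(1-a)$, the terms in $\log m$
cancel in
\[
E_Qd-p\,\KL(Q^Z\|P_0)-q\,\KL(Q\|P_\Phi)=(p+q)\log F,
\]
which proves (\ref{e:FG}).

\emph{Step 2: A set function.} Let $\mathcal M$ be the space of
measures on $\cZ$ with mass at most $e^{1/q}$. It is compact and
metrizable in the weak topology. For $S\subseteq\cU\times\mathcal M$,
call a pair of Borel functions $(g,\psi)$ with values in $[0,\infty]$
\emph{feasible} if $\nu(\psi)\le g(u)$ for all $(u,\nu)\in S$. Let
\[
J(S)=\inf\big\{aP_U(g)+(1-a)P_0(\psi^{-s}):\ (g,\psi)\text{ feasible
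  for }S\big\}.
\]
This function is monotone and bounded by $e^{1/q}$.

Suppose that $S_j\uparrow S$. Choose $(g_j,\psi_j)$ feasible for $S_j$
with cost at most $J(S_j)+1/j$. By truncation we may take each
$\psi_j$ bounded. Apply (F3) on the disjoint union of $(\cU,P_U)$ and
$(\cZ,P_0)$ to get convex combinations $(\tilde g_j,\tilde\psi_j)$ of
the tails that converge almost everywhere. The $j$th of these is
feasible for $S_j$, and by convexity it costs at most
$\lim_iJ(S_i)+1/j$. Define $g=\liminf\tilde g_j$ and
$\psi=\liminf\tilde\psi_j$ at every point. Fatou's lemma under each
$\nu$ shows that $(g,\psi)$ is feasible for $S$. Fatou's lemma under
$P_U$ and $P_0$ bounds its cost by $\lim_iJ(S_i)$. Hence
$J(S_j)\uparrow J(S)$.

\emph{Step 3: Compact sets.} For compact $S$, let $\Pi(S)$ be the
compact convex set of nonnegative measures on $S$ whose $\cU$-marginal
is at most $P_U$. Write $M_\pi=\int\nu\,\pi(du,d\nu)$. We claim that
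\begin{equation}\label{e:compact}
J(S)=\max_{\pi\in\Pi(S)}F(M_\pi).
\end{equation}
A feasible pair has $M_\pi(\psi)\le P_U(g)$, so (\ref{e:var}) gives
``$\ge$''. For continuous $\psi>0$, let
$g_\psi(u)=\max\{\nu(\psi):(u,\nu)\in S\}$, with value $0$ if there is
no such $\nu$. This function is upper semicontinuous, and
$(g_\psi,\psi)$ is feasible. Selecting a maximizer for each $u$ by
(F2) shows that $\max_\pi M_\pi(\psi)=P_U(g_\psi)$. Now Step~1 and
(F4) give
\[
\max_\pi F(M_\pi)=\inf_\psi\big\{aP_U(g_\psi)+(1-a)P_0(\psi^{-s})\big\}
\ge J(S).
\]
If compact sets $S_j$ decrease to $S$, then any weak limit point of
maximizers in (\ref{e:compact}) lies in $\Pi(S)$. Upper semicontinuity
of $F$ gives $J(S_j)\downarrow J(S)$. Thus (F1) applies to $J$.

\emph{Step 4: Conclusion.} Let $S^*$ be the image of the Borel map
$(u,v)\mapsto(u,e^{d(u,v)/q}R_{u,v})$. Take a compact $S\subseteq S^*$
and $\pi\in\Pi(S)$. By (F2), $\pi$ is the image of a measure on
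$\cU^2$ whose first marginal is at most $P_U$. Put the missing mass on
the diagonal and disintegrate. This gives a kernel $\Phi$ with
$M_\Phi\ge M_\pi$, and so $F(M_\pi)\le F(M_\Phi)$. By (\ref{e:FG}),
(\ref{e:compact}), and (F1), we have $J(S^*)\le e^{G/(p+q)}$.

Choose a pair feasible for $S^*$ with cost at most
$e^{(G+\epsilon)/(p+q)}$. The arithmetic--geometric mean inequality
gives
\[
P_U(g)^q\,P_0(\psi^{-s})^p\le e^{G+\epsilon}.
\]
Feasibility at $v=u$ gives $P_0(\psi)\le P_U(g)$. As the cost is
finite, $0<\psi<\infty$ holds $P_0$-a.e., and $0<P_U(g)<\infty$.
Reset $\psi$ to $1$ where it is infinite, which preserves feasibility.
Divide both $g$ and $\psi$ by $P_U(g)$, which leaves the displayed
product unchanged. Then $h=-q\log\psi$ has the required properties.
\end{IEEEproof}

\subsection{Two probability estimates}

The converse requires three sums to be near their means at the same
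time, with no assumption on their distribution. We repeatedly use the
following consequence of the Cauchy--Schwarz inequality. If
$\mu'=(1+\varphi)\mu$ is a probability measure, then every event $\cE$
satisfies
\begin{equation}\label{e:cs}
\mu^n(\cE)\ge(\mu')^n(\cE)^2\,e^{-n\mu(\varphi^2)} .
\end{equation}

\begin{lemma}\label{lem:ball}
  There is an absolute constant $C_1$ with the following property. Let
  $\xi_1,\ldots,\xi_n$ be i.i.d.\ in $\mathbb R^3$ with mean zero,
  $\|\xi_1\|_2\le1$, and $nE\|\xi_1\|_2^2\le v$. Then
\[
\Pr\big(\|\xi_1+\cdots+\xi_n\|_2\le1000\big)\ge(2+v)^{-C_1}.
\]
\end{lemma}
\begin{IEEEproof}
  Rotate so that the covariance matrix is diagonal, with entries
  $\sigma_i^2\le1$. Let $S$ be a sum of $b$ of the vectors, and let
  $y$ satisfy $|y_i|\le\min\{9\sigma_i\sqrt b,\ \sigma_i^2b/2\}$ for
  each $i$. We first show that
\begin{equation}\label{e:step}
\Pr\big(|S_i-y_i|\le4\sigma_i\sqrt b\text{ for all }i\big)\ge
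c_0\defn(5/8)^2e^{-243}.
\end{equation}
Put $\theta_i=y_i/(\sigma_i^2b)$, or $\theta_i=0$ if $\sigma_i=0$, so
that $\|\theta\|_2<1$. Tilt each summand by the density
$1+\langle\theta,\xi\rangle\in(0,2)$. Under the tilted law, $S_i$ has
mean $y_i$ and variance at most $2\sigma_i^2b$. By Chebyshev's
inequality the event in (\ref{e:step}) then has probability at least
$5/8$. Since $b\sum_i\theta_i^2\sigma_i^2\le243$, (\ref{e:cs}) gives
(\ref{e:step}).

Now reveal the summands in stages. Suppose that $m$ summands remain and
that the current partial sum is $x$. Call coordinate $i$ \emph{active}
if $\sigma_i\sqrt m\ge24$. If no coordinate is active, finish with
$b=m$ and $y=0$. Otherwise $m\ge576$, and we take $b=\lceil
m/2\rceil$, with $y_i=-x_i$ for active coordinates and $y_i=0$ for the
others. The stage succeeds if the next $b$ summands satisfy the event
in (\ref{e:step}).

As long as the stages succeed, every coordinate that was active at all
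earlier stages has $|x_i|\le6\sigma_i\sqrt m$. This holds at the
start, and it is preserved because $4\sqrt b\le6\sqrt{m-b}$. For an
active coordinate it implies $|y_i|\le9\sigma_i\sqrt b$ and
$|y_i|\le\sigma_i^2m/4\le\sigma_i^2b/2$. So each stage succeeds with
conditional probability at least $c_0$.

When a coordinate is first inactive, $|x_i|\le144$. From then on it
moves by at most $96\sum_{j\ge0}2^{-j/2}<328$ in total. The final sum
thus has norm at most $472\sqrt3<1000$. There are at most
$1+\log_2(2+v)$ stages, and the lemma follows.
\end{IEEEproof}

Log-likelihood ratios are unbounded, so Lemma~\ref{lem:ball} does not
apply to them directly. We discard their largest values, on a set of
probability $O(1/N)$. The resulting saving in the mean pays for the
error in Lemma~\ref{lem:ball}, however large the remaining values are.

\begin{lemma}\label{lem:event}
  There is an absolute constant $C_2$ with the following property. Let
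  $\ell_0,\ell_1,d$ be real random variables on an atomless
  probability space with measure $Q$. Suppose that $0\le d\le1$,
  $E_Qe^{-\ell_i}\le1$, and $NE_Q\ell_i\le L_i$ for $i=0,1$. Put
  $\Lambda_0=2+L_0+L_1$. Then there are $0\le n\le N$ and an event
  $\cE$ with $Q^n(\cE)\ge\Lambda_0^{-C_2}$ on which the sums over the
  $n$ coordinates satisfy
\[
\sum\ell_i\le L_i+C_2\log\Lambda_0\quad(i=0,1),\qquad
\sum d\ge NE_Qd-C_2 .
\]
\end{lemma}
\begin{IEEEproof}
  Put $b=10^4$, $L=b+L_0+L_1$, and $\lambda=\log L>2$. If $N\le4b$,
  take $n=0$. Assume from now on that $N>4b$.

  \emph{Lower tails.} The function $\chi(x)=x+e^{-x}-1$ satisfies
  $NE_Q\chi(\ell_i)\le L_i$. For all real $x$,
\[
\min\{x^2,1\}\le e\,\chi(x),\qquad
(-x-\lambda)_+\le e^{-\lambda}\chi(x).
\]
The second bound follows from $t\le e^{t-1}$ and from
$\chi(x)\ge e^{-x}/2$ for $x\le-2$. Hence, with
$\tilde\ell_i=\max\{\ell_i,-\lambda\}$,
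\begin{equation}\label{e:mom}
NE_Q\tilde\ell_i\le L_i+1,\qquad NE_Q\min\{\ell_i^2,1\}\le eL .
\end{equation}

\emph{Upper tails.} Since $Q$ is atomless, there are a set $\cT_i$ of
probability $b/N$ and a number $\tau_i\ge-\lambda$ such that
$\tilde\ell_i\ge\tau_i$ on $\cT_i$ and $\tilde\ell_i\le\tau_i$ off
$\cT_i$. Let $\cG$ be the complement of $\cT_0\cup\cT_1$, and put
\[
Q'=Q(\cdot\,|\,\cG),\qquad n=\lfloor NQ(\cG)\rfloor\ge N-2b,\qquad
h_i=\tau_i+2\lambda>1 .
\]
Using $\tilde\ell_i\ge-\lambda$ on $\cT_{1-i}$ and again for the
rounding of $n$, we get
\begin{align}
nE_{Q'}\tilde\ell_i&\le L_i+1-b\tau_i+b\lambda+\lambda
\le L_i-bh_i+4b\lambda,\label{e:meanl}\\
nE_{Q'}d&\ge NE_Qd-2b-1.\label{e:meand}
\end{align}
Also $Q(\cG)^n\ge(n/N)^n\ge e^{-(N-n)}\ge e^{-2b}$.

\emph{Scaling.} Let $h_2=\max\{1,(n\mathrm{Var}_{Q'}(d)/L)^{1/2}\}$,
and define on $\cG$
\[
\zeta_i=\frac{\tilde\ell_i-E_{Q'}\tilde\ell_i}{h_i}\quad(i=0,1),\qquad
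\zeta_2=\frac{d-E_{Q'}d}{h_2}.
\]
Each coordinate of $\zeta=(\zeta_0,\zeta_1,\zeta_2)$ ranges in an
interval of length at most $1$. On $\cG$ we have
$(\tilde\ell_i/h_i)^2\le\min\{\ell_i^2,1\}$, so (\ref{e:mom}) gives
$nE_{Q'}\zeta_i^2\le eL$ for $i=0,1$. Moreover $nE_{Q'}\zeta_2^2\le
L$, with equality if $h_2>1$.

\emph{Tilting.} Let $t=2000/L$ if $h_2>1$, and $t=0$ otherwise. Put
$Q''=(1+t\zeta_2)Q'$. Then $nE_{Q''}\zeta_2=tL$. By Cauchy--Schwarz,
$nE_{Q''}\zeta_i\le t\sqrt e\,L\le4000$ for $i=0,1$.
Lemma~\ref{lem:ball} applies under $Q''$ to
$(\zeta-E_{Q''}\zeta)/2$, with $v=4L$. It gives an event
$\cE\subseteq\cG^n$ with $(Q'')^n(\cE)\ge(2+4L)^{-C_1}$ on which each
$\sum\zeta_i$ is within $2000$ of its mean under $Q''$.

On $\cE$ we have $\sum\zeta_i\le6000\le b$ for $i=0,1$, so
(\ref{e:meanl}) gives
$\sum\ell_i\le\sum\tilde\ell_i\le L_i+4b\lambda$. We also have
$\sum\zeta_2\ge0$ if $h_2>1$, and $\sum\zeta_2\ge-2000$ if $h_2=1$. In
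both cases (\ref{e:meand}) gives $\sum d\ge NE_Qd-3b$. Finally,
$t^2L\le400$, so (\ref{e:cs}) gives
\[
Q^n(\cE)\ge e^{-2b}(Q')^n(\cE)\ge e^{-2b-400}(2+4L)^{-2C_1}.
\]
Since $\Lambda_0\ge2$ and $L\le b\Lambda_0$, an absolute $C_2$ covers
all of these bounds.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main} and
  Corollary~\ref{cor:main}}

\subsubsection{Detectability}
Let $r_i=L_i/N$ and $\epsilon'=\epsilon/(2N)$. The concave
nondecreasing function $\Delta$ has a supergradient $(p,q)\ge0$ at the
interior point $(r_0,r_1)$. Every pair $(\Phi,Q)$ with finite
divergences therefore satisfies
\[
E_Qd-p\,\KL(Q^Z\|P_0)-q\,\KL(Q\|P_\Phi)\le\Delta(r_0,r_1)-pr_0-qr_1 .
\]
Increasing $p$ and $q$ does not increase the left side. So there are
$p,q>0$ for which the quantity $G$ of Lemma~\ref{lem:dual} satisfies
$G+pr_0+qr_1\le\Delta(r_0,r_1)+\epsilon'$. Take $h$ and $g$ from that
lemma with accuracy $\epsilon'$, and put $f=h+qr_1$.

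For any attack $K$, conditioning on $(U^N,V^N)$ gives
\[
E_K\exp\Big(\frac{d^N-\sum_nh(Z_n)}{q}\Big)
=E_K\prod_ne^{d(U_n,V_n)/q}R_{U_n,V_n}(e^{-h/q})
\le E\prod_ng(U_n)=1 .
\]
By Markov's inequality, $\Pr_K(d^N>D^N)\le e^{-L_1}$. Under honest
forwarding, Markov's inequality for $\exp(\sum_nh(Z_n)/p)$ shows that,
with probability at least $1-e^{-L_0}$,
\[
D^N\le N(G+\epsilon'+pr_0+qr_1)\le k^*+\epsilon .
\]
This proves part 1). Raising an alarm when $D^N>k^*+\epsilon$, and
letting $\epsilon\downarrow0$, gives the first inequality in
(\ref{e:main}).

\subsubsection{Converse}
Choose $(\Phi,Q)$ feasible for $\Delta(L_0/N,L_1/N)$ with
$NE_Qd>k^*-1$. Let
\[
\ell_0=\log\frac{dQ^Z}{dP_0},\qquad\ell_1=\log\frac{dQ}{dP_\Phi}.
\]
Adjoin an independent uniform variable to make $Q$ atomless, and take
$n$ and $\cE$ from Lemma~\ref{lem:event}. Let $K$ apply $\Phi$
independently to the first $n$ symbols and forward the rest. Let $\bar
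Q=Q^n\times P_I^{N-n}$ and $C=2C_2+2$. On $\cE$ we have $d^N>k^*-C$.
For any detector $T$, a change of measure gives
\begin{align*}
{\Pr}_0(\text{alarm})&\ge E_{\bar Q}\big[Te^{-\sum\ell_0}\big]
\ge e^{-L_0}\Lambda_0^{-C_2}E_{\bar Q}[T1_\cE],\\
{\Pr}_K(\text{no alarm},\ d^N>k^*-C)&\ge
E_{\bar Q}\big[(1-T)1_\cE\,e^{-\sum\ell_1}\big]
\ge e^{-L_1}\Lambda_0^{-C_2}E_{\bar Q}[(1-T)1_\cE].
\end{align*}
The weighted sum in part 2) is thus at least
$\Lambda_0^{-2C_2}>2/\Lambda$. In particular, no detector achieves the
error levels $e^{-L_0}/\Lambda$ and $e^{-L_1}/\Lambda$ with $k\le
k^*-C$. This gives the second inequality in (\ref{e:main}).

\subsubsection{Corollary~\ref{cor:main}}
In part 1) we may assume $\theta<1$. Put $L_i'=(1-\theta)L_i$. Then
$e^{-L_i}\le e^{-L_i'}(2+L_0'+L_1')^{-C}$, and $k_N$ is nonincreasing
in both arguments. By (\ref{e:main}) and the concavity of $\Delta$,
\[
k_N(e^{-L_0},e^{-L_1})\ge N\Delta(L_0'/N,L_1'/N)-C\ge(1-\theta)k^*-C .
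\]

For part 2), suppose that both divergences in (\ref{e:Delta}) are at
most $r$. Pinsker's inequality gives $\TV(P_\Phi^Z,P_0)\le\sqrt{2r}$
and $E_Qd\le E_{P_\Phi}d+\sqrt{r/2}$. So (\ref{e:main}) implies
$\limsup k_N/N\le\Delta_*$. Conversely, for each $N$ choose $\Phi$
with $\TV(P_\Phi^Z,P_0)\le N^{-2}$ and $E_{P_\Phi}d\ge\Delta_*-1/N$,
and apply it independently to all symbols. A detector with false alarm
probability at most $\alpha$ stays quiet with probability at least
$1-\alpha-1/N$. For each $\epsilon>0$, Chebyshev's inequality gives
$d^N>N(\Delta_*-\epsilon)$ with probability tending to one. Since
$1-\alpha>\beta$, we obtain $\liminf k_N/N\ge\Delta_*$.
\hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:finite}}

For every kernel $\Phi$,
\begin{equation}\label{e:linear}
P_\Phi^Z-P_0=\sum_{u\ne v}P_U(u)\Phi(v|u)H_{u,v}.
\end{equation}
Thus the channel is manipulable exactly when a nontrivial nonnegative
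combination of the $H_{u,v}$ vanishes. By Gordan's theorem of the
alternative, it is non-manipulable exactly when some $f$ has
$H_{u,v}(f)>0$ for all $u\ne v$. In that case (\ref{e:qp}) and
(\ref{e:lp}) are feasible. Every $R_{u,u}$ is supported on $\cZ_0$, so
a vanishing combination uses only silent substitutions. The three
cases are therefore exclusive and exhaustive. Case 1) follows from
Corollary~\ref{cor:main} and the compactness of the set of stochastic
matrices.

\subsubsection*{Case 2), detectability}
The non-silent constraints in (\ref{e:qp}) can be met at no cost by
making $f$ a large constant off $\cZ_0$. What remains is a strictly
convex program for the restriction of $f$ to $\cZ_0$, with the silent
constraints only. So the minimum is attained, at some $f$. It is
positive because a silent constraint excludes $f=0$ on $\cZ_0$. Also
$P_0(f)=0$, because adding a constant to $f$ preserves the constraints.

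Fix $\epsilon>0$. Raise an alarm if
$\sum_nf(Z_n)>\sigma\sqrt N(z_\alpha+\epsilon)$. By the central limit
theorem, the false alarm probability is below $\alpha$ for large $N$.
Let $k=\sigma\sqrt N(z_\alpha+z_\beta+3\epsilon)$.

Under an arbitrary attack, define $Z_n^0=Z_n$ if $V_n=U_n$. Otherwise
let $Z_n^0$ be a fresh sample from $R_{U_n,U_n}$. Then the $Z_n^0$ are
i.i.d.\ with law $P_0$. Given $(U^N,V^N)$, the sum
$S=\sum_n(f(Z_n)-f(Z_n^0))$ has independent bounded terms, of which
$O(d^N)$ can be nonzero. Its mean is at least $d^N$ and its variance
is $O(d^N)$. When $d^N>k$, Chebyshev's inequality gives
\[
\Pr\big(S<k-\epsilon\sigma\sqrt N\ \big|\ U^N,V^N\big)
\le\frac{O(d^N)}{(d^N-k+\epsilon\sigma\sqrt N)^2}=O(N^{-1/2}).
\]
Hence, uniformly in $K$,
\[
{\Pr}_K(\text{no alarm},\ d^N>k)\le
\Pr\Big(\sum_nf(Z_n^0)\le-\sigma\sqrt N(z_\beta+\epsilon)\Big)+o(1),
\]
which is below $\beta$ for large $N$.

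\subsubsection*{Case 2), converse}
The Karush--Kuhn--Tucker conditions for the reduced program give
weights $m_{u,v}\ge0$, supported on silent substitutions, with
\[
fP_0=\sum m_{u,v}H_{u,v},\qquad
\sum m_{u,v}\,d(u,v)=\sum m_{u,v}H_{u,v}(f)=\sigma^2 .
\]
Fix $0<t<z_\alpha+z_\beta$. For large $N$, apply independently to all
symbols the kernel with
$\Phi(v|u)=t\,m_{u,v}/(\sigma\sqrt NP_U(u))$ for $v\ne u$. Then
$d^N/\sqrt N\to t\sigma$ in probability. By (\ref{e:linear}), the
observations are i.i.d.\ with density $1+tf/(\sigma\sqrt N)$ relative
to $P_0$. The log-likelihood ratio is asymptotically normal with
variance $t^2$. Its limiting mean is $-t^2/2$ under honest forwarding
and $t^2/2$ under the attack. By the Neyman--Pearson lemma, every
detector of level $\alpha$ stays quiet with probability at least
$\Pr(W\le z_\alpha-t)-o(1)$, where $W$ is standard normal. The limit
exceeds $\beta$. So $\liminf k_N/\sqrt N\ge t\sigma$.

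\subsubsection*{Case 3)}
Since all $\rho_{u,v}<1$, only finitely many lists qualify in the
definition of $k_\infty$. Raise an alarm if some $Z_n\notin\cZ_0$, and
otherwise raise one with probability $\alpha$. Given $(U^N,V^N)$, the
probability of no alarm is $(1-\alpha)\prod_n\rho_{U_n,V_n}$. This is
at most $\beta$ when $d^N>k_\infty$, so $k_N\le k_\infty$.

For the converse, suppose $k_\infty>0$ and take an optimal list, of
length $J$. Form $J$ disjoint blocks of length $m=\lfloor N/J\rfloor$.
In block $j$ the relay changes a uniformly chosen occurrence of $u_j$,
if there is one, to $v_j$. Compare this with a planted model: choose a
uniform position, put $(U,V)=(u_j,v_j)$ there, and make all other
positions honest and i.i.d. The density of the planted model relative
to the true one is the number of occurrences of $u_j$ divided by
$mP_U(u_j)$. It tends to $1$ in $L^1$, so the two models are $o(1)$
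apart in total variation.

In the planted model, the law of the observations of block $j$,
restricted to $\cZ_0^m$, has $P_0^m$-density
\[
\frac1m\sum_{n=1}^m\frac{R_{u_j,v_j}(Z_n)}{P_0(Z_n)} .
\]
This tends to $\rho_{u_j,v_j}$ in $L^1$, and the blocks are
independent. So for every detector of level $\alpha$, the event that
there is no alarm and $d^N=k_\infty$ has probability at least
$(1-\alpha)\prod_j\rho_{u_j,v_j}-o(1)$, uniformly in the detector.
This exceeds $\beta$ for large $N$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:tol}}

Let $f$ be optimal in (\ref{e:lp}), shifted so that $P_0(f)=0$. Choose
$\gamma>1$ with $\gamma^3c^*+\gamma-1\le c$, and put
$D^N=\frac{\gamma^2}N\sum_nf(Z_n)$. Then
\[
D^N=\frac{\gamma^2}N\sum_nH_{U_n,V_n}(f)+e_N,\qquad
e_N=\frac{\gamma^2}N\sum_n\big(f(Z_n)-R_{U_n,V_n}(f)\big)
+\frac{\gamma^2}N\sum_nR_{U_n,U_n}(f).
\]
The first sum in $e_N$ has bounded, centered, independent terms given
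$(U^N,V^N)$. The second has bounded, centered, i.i.d.\ terms. By
Hoeffding's inequality, outside an event of probability at most
$c_1e^{-c_2N\min\{\delta^2,1\}}$, we have $|e_N|\le(\gamma-1)\delta$
and the empirical frequency of every $u$ is within a factor $\gamma$
of $P_U(u)$. Then $\frac1N\sum_nw(U_n)1\{V_n\ne U_n\}$ is within a
factor $\gamma$ of $\labs{\Phi^N-I}$, and so
\[
\gamma\labs{\Phi^N-I}-(\gamma-1)\delta\le D^N\le
\gamma^3c^*\labs{\Phi^N-I}+(\gamma-1)\delta .
\]
This excludes both of the disjoint error events in the theorem.

For the converse, linear programming duality for (\ref{e:lp}) gives
weights $m_{u,v},m'_{u,v}\ge0$ with
\[
\sum m_{u,v}H_{u,v}=\sum m'_{u,v}H_{u,v},\qquad
\sum m_{u,v}w(u)=1,\qquad\sum m'_{u,v}w(u)=c^* .
\]
For small $t>0$, define kernels $\Phi$ and $\Phi'$ with off-diagonal
entries $t\,m_{u,v}/P_U(u)$ and $t\,m'_{u,v}/P_U(u)$. By
(\ref{e:linear}), the two i.i.d.\ attacks give the same law to $Z^N$.
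Under them, $\labs{\Phi^N-I}$ tends in probability to $t$ and to
$c^*t$, respectively. If $c<c^*$, choose $\delta>t$ with
$c\delta<c^*t$. For the first attack, (\ref{e:P2}) gives
$\Pr(D^N>c\delta)\to0$. For the second, (\ref{e:P1}) at level
$c\delta$ gives $\limsup\Pr(D^N>c\delta)=1$. This is a contradiction.
\hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{prop:gauss}}

For the lower bound, let the relay add independent centered Gaussian
noise of variance $t/\sqrt N$ to each symbol. Conditioning on $(X,X')$
shows that the divergence of the law of $Z^N$ from $P_0^N$ is at most
$t^2/16$. For small fixed $t$, the total variation distance is then
below $(1-\alpha-\beta)/2$. Meanwhile $d^N/N^{1-s/4}$ tends in
probability to $t^{s/2}E|W|^s>0$.

For the upper bound it suffices to treat $s=2$. Indeed, by Jensen's
inequality, damage at most $k$ for $s=2$ implies damage at most
$N(k/N)^{s/2}$ for general $s$. Put $\kappa=e^{-2}$ and
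$\omega(u)=1+\kappa\cosh2u$. Direct calculation gives
\[
\eta(u)\defn E[X|U=u]=\frac{\kappa\sinh2u}{\omega(u)},\qquad
\omega(u)\eta'(u)=\frac{2\kappa(\kappa+\cosh2u)}{\omega(u)}\ge2\kappa .
\]
Since $|\omega'|\le2\omega$, we get $\omega(t)\eta'(t')\ge2\kappa^2$
whenever $|t-t'|\le1$. Let
\[
f(x,y)=\tfrac12e^{-2xy}-\kappa^{-2}xy .
\]
For $x=\pm1$ we have
$\frac{\partial}{\partial v}Ef(x,v+W')=\kappa^{-2}\omega(v)(\eta(v)-x)$.
As $\eta$ is increasing,
\begin{equation}\label{e:gscore}
R_{u,v}(f)-R_{u,u}(f)=\kappa^{-2}\int_u^v\omega(t)\big(\eta(t)-\eta(u)\big)\,dt
\ge\min\{|u-v|^2,1\}.
\end{equation}

Let $M=3\sqrt{\log N}$ and $S=\sum_n(f(Z_n)-P_0(f))$. Raise an alarm
if $\max_n|Y_n|>M$ or $S>\tau\sqrt N$. Since $P_0(f^2)<\infty$, we can
fix $\tau$ so large that, for large $N$, the false alarm probability
is below $\alpha$ and, with probability at least $1-\beta/2$,
\begin{equation}\label{e:good}
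\sum_ne^{4|U_n|}\le\tau N,\qquad
\sum_n\big(R_{U_n,U_n}(f)-P_0(f)\big)\ge-\tau\sqrt N .
\end{equation}
The event (\ref{e:good}) does not depend on the attack.

Condition on $(U^N,V^N)$ satisfying (\ref{e:good}). If some
$|V_n|>2M$, the probability of no alarm is at most
$\Pr(|W'|>M)=o(1)$. Otherwise, use $R_{u,v}(f^2)=O(e^{4|v|})$ and the
fact that at most $d^N$ indices have $|U_n-V_n|>1$. They show that $S$
has conditional variance $O(\tau N+e^{8M}d^N)$. By (\ref{e:gscore}),
its conditional mean is at least $d^N-\tau\sqrt N$. Suppose that
$d^N>\tau'\sqrt N$ with $\tau'\ge4\tau$. Since $e^{8M}=N^{o(1)}$,
Chebyshev's inequality bounds the probability of no alarm by
$O(\tau/\tau'^2)+o(1)$. This is below $\beta/2$ for a large constant
$\tau'$ and large $N$. Hence $k_N=O(\sqrt N)$ when $s=2$.
\hfill$\blacksquare$

\section{Conclusions}\label{sec:conclusion}

The damage that a relay can hide is governed, at every block length
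and on every channel, by the single-letter function $\Delta$. Seeing
the whole block gives the relay almost no advantage over memoryless
manipulation, and the source loses almost nothing by using an additive
statistic. For finite alphabets and fixed error probabilities,
non-manipulability limits the relay to $O(\sqrt N)$ alterations, and
to a bounded number if no substitution is silent.

We have not tried to make the absolute constant in
Theorem~\ref{thm:main} small, and the value given by the proof is very
large. The detector in part 1) of that theorem does not involve it.
The optimal tolerance, and the exact constants for sublinear
thresholds at fixed error probabilities, were obtained only for finite
alphabets. All results assume i.i.d.\ source symbols, and we do not
determine the corresponding threshold for coded transmission.

\end{document}
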